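\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{\bf Definition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{remark}{\bf Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PH}{\mathcal{P}_{\mathcal{H}}(\mathcal{X})}

\begin{document}
\title{A Counting Proof of Almost Lossless Universal\\
Source Coding on Countably Infinite Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No lossless code is universal for the finite-entropy memoryless sources on a
countably infinite alphabet. Silva and Piantanida showed that universality is
restored when a vanishing Hamming distortion is allowed. We prove their
theorem, in full, from one observation: a block of probability $p$ has at most
$1/p$ distinct rearrangements. The code is explicit, and the proof uses no
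information radius, no redundancy bound for finite alphabets and no coding
theorem. As a complement, the same count replaces the metric entropy analysis
of redundancy gains for envelope families. It gives the no-gain regime for
all nondegenerate summable envelopes, and shows that the gain regime needs an
additional hypothesis.
\end{abstract}

\begin{IEEEkeywords}
Universal source coding, countably infinite alphabets, almost lossless coding,
enumerative coding, envelope families.
\end{IEEEkeywords}

\section{Introduction}
Universal source coding (USC) asks for one code whose rate approaches the
entropy of every source in a given family \cite{davisson73}. Such codes exist
for the memoryless sources on a finite alphabet \cite{csiszar04}. On a
countably infinite alphabet they do not, even when the entropy is assumed
finite \cite{kieffer78,gyorfi94}. One response is to restrict the family, for
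instance by an envelope on the marginal \cite{bgg09,bbg14,acharya14}. Another,
in the spirit of Han's weak variable-length coding \cite{han00}, is to permit
a few reconstruction errors.

Silva and Piantanida \cite{sp20} followed the second route. Their main result
\cite[Th.~4]{sp20} provides a single scheme for all finite-entropy memoryless
sources, with distortion vanishing for each source and worst-case redundancy
vanishing over the family. Their proof, the only one we know of, has three
parts. The distortion is controlled through asymptotically sufficient
partitions. The correspondence between probabilities and prefix-free codes
then reduces the redundancy to an information radius restricted to a
sub-sigma field. Finally, this radius is bounded by quoting the minimax
redundancy theorem for finite alphabets \cite[Th.~7.5]{csiszar04}, with an
alphabet that grows with the block-length.

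\subsection{Contributions}
We replace these three parts by a single count. The encoder clips the letters
at $\lceil\sqrt n\,\rceil$, and sends the letter counts of the clipped block
and its rank among its own rearrangements. The counts cost $o(n)$ bits.
Clipping cannot increase the number of rearrangements, so the rank costs at
most the self-information of the \emph{original} block, plus one bit. This is
the whole proof of Theorem~\ref{th_main}. It is written out in
Section~\ref{proof_main} and depends on no other result, in this paper or
elsewhere.

The ingredients are not new. Clipping is the tail partition of \cite{sp20},
and is related to the censoring of \cite{bgg09}. Sending counts and then a
rank is the enumerative code of Lynch \cite{lynch66}, Davisson
\cite{davisson66} and Cover \cite{cover73}; see also Fitingof
\cite{fitingof66}. Bounding a type class through the equal probabilities of
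its members is a standard step in the method of types \cite{cover06}. What we
add is that this step, applied before clipping, settles the infinite-alphabet
problem directly.

The rest of the paper revisits the secondary results of \cite{sp20}. We give
short proofs of the known-statistics theorem and of uniform achievability for
summable envelopes. We also give an elementary proof of the redundancy-gain
theorem, one half of which has to be corrected. None of this is needed for
Theorem~\ref{th_main}.

\subsection{Organization of the Paper}
Section~\ref{sec_pre} fixes the coding model. Section~\ref{sec_known} treats a
known source, and Section~\ref{sec_univ} states the main theorem.
Sections~\ref{sec_unif} and~\ref{sec_gain} concern envelope families, and
Section~\ref{sec_sum} concludes. All proofs are in Section~\ref{sec_proofs}.

\subsection{Basic Notation}
The alphabet is $\X=\{1,2,\dots\}$, and logarithms are in base $2$. We write
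$\mu(x)$ for the mass of $x$, $\mu^n$ for the product measure, $H(\mu)$ for
the entropy, and $\PH$ for the set of distributions with finite entropy. The
length of a binary string is $\mathcal{L}(\cdot)$. For a block $z^n$, $T(z^n)$
is the set of distinct blocks obtained by permuting its letters.

\section{Preliminaries}\label{sec_pre}
A lossy code of length $n$ consists of an encoder $f_n:\X^n\to\{0,1\}^\star$,
whose set of codewords is prefix-free, and a decoder
$g_n:\{0,1\}^\star\to\X^n$. For $X^n\sim\mu^n$ and $\hat X^n=g_n(f_n(X^n))$,
its rate and distortion are
\begin{align*}
r(f_n,\mu^n)&=\frac1n\,\mathbb{E}\,\mathcal{L}(f_n(X^n)),\\
d(f_n,g_n,\mu^n)&=\frac1n\sum_{i=1}^n\mathbb{P}\{X_i\ne\hat X_i\}.
\end{align*}
A function $f:\X\to[0,\infty)$ defines the \emph{envelope family} $\Lambda_f$
of all distributions with $\mu(x)\le f(x)$ for every $x$ \cite{bgg09}. The
tail of the envelope is $t(u)=\sum_{x>u}f(x)$.

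\section{Almost Lossless Source Coding}\label{sec_known}
The entropy remains the right benchmark when a vanishing distortion is
tolerated.

\begin{theorem}[Known statistics; {\cite[Th.~3]{sp20}}]\label{th_known}
Let $\mu\in\PH$. If $d(f_n,g_n,\mu^n)\to0$, then
$\liminf_n r(f_n,\mu^n)\ge H(\mu)$. Some scheme with vanishing distortion has
$r(f_n,\mu^n)\to H(\mu)$.
\end{theorem}

The proof is in Section~\ref{proof_known}. It uses Fano's inequality in place
of the rate-distortion formula for infinite alphabets used in \cite{sp20}.

\section{Universal Almost Lossless Source Coding}\label{sec_univ}
\begin{definition}[\cite{sp20}]\label{def_usc}
An \emph{almost lossless USC scheme} for a family $\Lambda$ is a sequence of
lossy codes $(f_n,g_n)$ such that
\begin{gather}
\lim_{n\to\infty}d(f_n,g_n,\mu^n)=0\quad\text{for every }\mu\in\Lambda,
\label{eq_d}\\
\lim_{n\to\infty}\,\sup_{\mu\in\Lambda}\big(r(f_n,\mu^n)-H(\mu)\big)=0.
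\label{eq_r}
\end{gather}
\end{definition}

The main result is \cite[Th.~4]{sp20}, which we state with explicit bounds.

\begin{theorem}[Feasibility]\label{th_main}
There is an almost lossless USC scheme for $\PH$. With
$k=\lceil\sqrt n\,\rceil$, it satisfies, for all $n\ge1$ and $\mu\in\PH$,
\begin{align}
d(f_n,g_n,\mu^n)&=\mu(\{x:x>k\}),\label{eq_dist}\\
r(f_n,\mu^n)&\le H(\mu)+\frac{k\lceil\log(n+1)\rceil+1}{n}.\label{eq_rate}
\end{align}
\end{theorem}

The proof is in Section~\ref{proof_main}.

\begin{remark}
The proof gives \eqref{eq_dist} and \eqref{eq_rate} for every clipping level
$k$. The overhead in \eqref{eq_rate} is about twice the one quoted in
\cite{sp20}, which makes no difference to Definition~\ref{def_usc}. If the
vector of counts is sent as one index, then $k\lceil\log(n+1)\rceil$ becomes
$\lceil\log\binom{n+k-1}{k-1}\rceil$. Every $k_n\to\infty$ with $k_n=o(n)$ is
then admissible, whereas \cite{sp20} asks for $k_n=o(n/\log n)$.
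\end{remark}

\section{Uniform Convergence of the Distortion}\label{sec_unif}
On $\Lambda_f$ the distortion \eqref{eq_dist} is at most $t(k)$. This yields
the direct part of \cite[Th.~5]{sp20}, with a code that does not depend
on $f$.

\begin{corollary}[Uniform convergence]\label{cor_unif}
Let $f$ be summable, and let $\Lambda=\Lambda_f\cap\PH$ be nonempty. The scheme
of Theorem~\ref{th_main} satisfies \eqref{eq_r} on $\Lambda$, and
$\sup_{\mu\in\Lambda_f}d(f_n,g_n,\mu^n)\to0$.
\end{corollary}

The proof is in Section~\ref{proof_known}.

\begin{remark}
The converse part of \cite[Th.~5]{sp20} asserts that, for non-summable $f$, a
code with worst-case distortion below $1$ has infinite worst-case redundancy.
This does not hold as stated. Take $f(x)=1/x$ and $n=2$. Send $x_1$ in
$2\lfloor\log x_1\rfloor+1$ bits with the Elias code \cite{elias75}, and
discard $x_2$. For every $\mu\in\Lambda_f$ the distortion is at most $1/2$.
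Since $\mu(x)\le1/x$, the rate is at most
$\mathbb{E}\log X_1+1/2\le H(\mu)+1/2$.
\end{remark}

\section{Redundancy Gains for Summable Envelope Families}\label{sec_gain}
\subsection{Preliminaries}
Let $f$ have infinite support and $1<\sum_xf(x)<\infty$. (If the sum is at
most $1$, then $\Lambda_f$ has at most one member.) With $\mathcal{D}$ the
divergence, the information radius of the family is
\[
R_n=\inf_v\sup_{\mu\in\Lambda_f}\mathcal{D}(\mu^n|v),
\]
where $v$ ranges over the probabilities on $\X^n$. Define $R_n(k)$ in the same
way on $\{1,\dots,k\}^n$, with $\mu$ replaced by the law of $\min(X_1,k)$.
This is the radius restricted to the tail partition of size $k$ in
\cite{sp20}. The critical dimension used there is
\[
u^*(n)=\min\{u\ge1:t(u)<1/n\}.
\]

\subsection{Redundancy Gain Analysis}
\begin{theorem}[Minimax redundancy gains]\label{th_gain}
Let $f$ be as above, and let $(k_n)_n$ be a sequence of positive integers.
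\begin{itemize}
\item[i)] If $n\,t(k_n)=O(\log n)$, and in particular if $k_n\ge u^*(n)$
eventually, then $R_n(k_n)/R_n\to1$.
\item[ii)] If the hazard rate $f(x)/t(x-1)$ is eventually non-decreasing and
$k_n=o(u^*(n))$, then $R_n(k_n)/R_n\to0$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{proof_gain}.

Part i) contains \cite[Th.~6 i)]{sp20}, which was obtained from the metric
entropy bounds of Haussler and Opper \cite{ho97} and Bontemps \emph{et al.}
\cite{bbg14}.

Part ii) is \cite[Th.~6 ii)]{sp20} with the hazard rate hypothesis added. That
hypothesis is assumed in the results quoted there from \cite{bbg14}, and it
cannot simply be dropped. For $f(x)=2/(x(x+1))$ we have $t(u)=2/(u+1)$ and
$u^*(n)=2n$. The sequence $k_n=\lceil n/\log n\rceil$, $n\ge3$, is
non-decreasing and $o(u^*(n))$. However, $n\,t(k_n)\le2\log n$, so the ratio
tends to $1$ by part i). This agrees with the known behavior of power-law
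envelopes \cite{bgg09,acharya14}.

\section{Summary and Concluding Remarks}\label{sec_sum}
Almost lossless universality on a countable alphabet follows from the fact
that the rearrangements of a block are equally likely. The distortion has one
purpose: it makes the letter counts cheap to send. The cost of ordering the
letters is bounded by the self-information, whatever the size of the alphabet.

\section{Proofs of the Main Results}\label{sec_proofs}

\subsection{Theorem \ref{th_main}}\label{proof_main}
\begin{proof}
Given $x^n$, put $y_i=\min(x_i,k)$. The encoder first writes how many times
each of $1,\dots,k$ occurs in $y^n$, using $\lceil\log(n+1)\rceil$ bits per
count. It then writes the lexicographic rank of $y^n$ in $T(y^n)$, using
$\lceil\log|T(y^n)|\rceil$ bits. The first field has a fixed length and
determines $T(y^n)$, hence the length of the second. So the code is
prefix-free and the decoder can output $y^n$. It errs exactly where $x_i>k$,
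which gives \eqref{eq_dist}.

Clipping commutes with permutations, so it maps $T(x^n)$ onto $T(y^n)$. All
members of $T(x^n)$ have probability $\mu^n(x^n)$. Therefore
\begin{equation}\label{eq_count}
|T(y^n)|\le|T(x^n)|\le\frac1{\mu^n(x^n)},
\end{equation}
and
\[
\mathcal{L}(f_n(x^n))\le k\lceil\log(n+1)\rceil+1+\log\frac1{\mu^n(x^n)}.
\]
The last term has expectation $nH(\mu)$, which gives \eqref{eq_rate}.

Since $k=\lceil\sqrt n\,\rceil\to\infty$, \eqref{eq_dist} implies
\eqref{eq_d}. The supremum in \eqref{eq_r} is $O(\log n/\sqrt n)$ from above
by \eqref{eq_rate}, and it is non-negative because a point mass has zero
entropy. This proves \eqref{eq_r}.
\end{proof}

\subsection{Theorem \ref{th_known} and Corollary \ref{cor_unif}}
\label{proof_known}
\begin{proof}[Proof of Theorem \ref{th_known}]
Fix $k\ge2$, and put $Y_i=\min(X_i,k)$ and $\hat Y_i=\min(\hat X_i,k)$. The
average $e_n$ of the probabilities $\mathbb{P}\{Y_i\ne\hat Y_i\}$ is at most
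the distortion, so $e_n\to0$. The expected length of a prefix-free codeword is
at least its entropy, and $\hat Y^n$ is a function of the codeword. Hence
\begin{align*}
r(f_n,\mu^n)&\ge\frac1nI(Y^n;\hat Y^n)
\ge H(Y_1)-\frac1n\sum_{i=1}^nH(Y_i|\hat Y_i)\\
&\ge H(Y_1)-h(e_n)-e_n\log k,
\end{align*}
by Fano's inequality \cite{cover06} and the concavity of the binary entropy
$h$. Thus
\[
\liminf_n r(f_n,\mu^n)\ge H(Y_1)\ge\sum_{x<k}\mu(x)\log\frac1{\mu(x)}.
\]
Letting $k\to\infty$ proves the converse. By \eqref{eq_dist} and
\eqref{eq_rate}, the scheme of Theorem~\ref{th_main} attains the bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_unif}]
Identity \eqref{eq_dist} holds for every $\mu$, so the distortion on
$\Lambda_f$ is at most $t(\lceil\sqrt n\,\rceil)\to0$. The supremum in
\eqref{eq_r} has $\limsup\le0$ by \eqref{eq_rate}. It has $\liminf\ge0$ by
Theorem~\ref{th_known}, applied to any one member of $\Lambda$.
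\end{proof}

\subsection{Theorem \ref{th_gain}}\label{proof_gain}
\subsubsection{Preliminaries}
The first lemma separates large and small letters as in \cite[Th.~4]{bgg09},
but keeps $R_n(k)$ itself in the bound.

\begin{lemma}\label{lem_compare}
For all $n,k\ge1$, we have $R_n(k)\le k\log(n+1)$ and
\begin{equation}\label{eq_compare}
0\le R_n-R_n(k)\le\log(n+1)+n\,t(k).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu\in\Lambda_f$, let $Y_i=\min(X_i,k)$, and let $\nu$ be the law of
$Y_1$. There are $N\le(n+1)^k$ classes $T(y^n)$, and
$\nu^n(y^n)\le1/|T(y^n)|$. The probability $v(y^n)=1/(N|T(y^n)|)$ therefore
has $\mathcal{D}(\nu^n|v)\le\log N$, which is the first claim. The left
inequality in \eqref{eq_compare} is data processing.

For the right inequality, let $v$ be any probability on $\{1,\dots,k\}^n$.
Given $x^n$, let $s$ be the number of $i$ with $y_i=k$, and let
$J=\{i:x_i>k\}$. Define
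\[
w(x^n)=\frac{v(y^n)}{(s+1)\binom{s}{|J|}}\prod_{i\in J}\frac{f(x_i)}{t(k)}.
\]
This is a probability on $\X^n$: it draws $y^n$, then $|J|$, then $J$, and
then the letters in $J$.

Put $\tau=\mu(\{x:x>k\})$. Under $\mu^n$ and given $y^n$, the
$\binom{s}{|J|}$ possible sets of the same size as $J$ are equally likely.
Given $J$ as well, the letters in $J$ are independent, with masses
$\mu(x)/\tau\le f(x)/\tau$ for $x>k$. So, whenever $\mu^n(x^n)>0$,
\[
\mu^n(x^n)\le\frac{\nu^n(y^n)}{\binom{s}{|J|}}
\prod_{i\in J}\frac{f(x_i)}{\tau}.
\]
Divide by $w(x^n)$, take logarithms, and use $\mathbb{E}|J|=n\tau$:
\[
\mathcal{D}(\mu^n|w)\le\mathcal{D}(\nu^n|v)+\log(n+1)
+n\tau\log\frac{t(k)}{\tau}.
\]
The last term is absent if $\tau=0$, and is otherwise at most $n\,t(k)$
because $\log z\le z$. Take the supremum over $\mu$ and then the infimum
over $v$.
\end{proof}

The second lemma is the usual argument from distinguishable sources, which
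goes back to Rissanen \cite{rissanen84}.

\begin{lemma}\label{lem_lower}
Fix $l$ with $\sum_{x\le l}f(x)\ge1$ and $t(l)\le1$. Let $m_n$ be the size of
$S=\{x>l:f(x)\ge n^{-1/4}\}$. Then
\[
R_n\ge\tfrac{3}{16}\,m_n\log(n/256)-1.
\]
\end{lemma}

\begin{proof}
Give each $x\in S$ a mass in $[0,n^{-1/4}]$ that is an integer multiple of
$4/\sqrt n$. These masses total at most $t(l)\le1$. Spread the remaining mass
over $\{1,\dots,l\}$ in proportion to $f$. This produces
$M\ge(n^{1/4}/4)^{m_n}$ members of $\Lambda_f$, at mutual $\ell_2$ distance at
least $4/\sqrt n$.

For each of them, let $A_\mu$ be the set of blocks whose empirical
distribution $\hat\mu$ satisfies $\|\hat\mu-\mu\|_2<2/\sqrt n$. These sets are
disjoint. Since $\mathbb{E}\|\hat\mu-\mu\|_2^2\le1/n$, Markov's inequality
gives $\mu^n(A_\mu)\ge3/4$. Any probability $v$ has $v(A_\mu)\le1/M$ for one
such $\mu$. Data processing on $\{A_\mu,A_\mu^c\}$ then gives
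$\mathcal{D}(\mu^n|v)\ge\frac34\log M-1$.
\end{proof}

\subsubsection{Proof of Theorem \ref{th_gain}}
i) The support of $f$ is infinite, so $m_n\to\infty$, and
Lemma~\ref{lem_lower} gives $R_n/\log n\to\infty$. By \eqref{eq_compare},
$0\le R_n-R_n(k_n)\le O(\log n)$. The ratio thus tends to $1$.

ii) Take $l$ as in Lemma~\ref{lem_lower}, and such that $f(l+1)>0$ and the
hazard rate is non-decreasing on $x>l$. For $x>l$, the ratios $t(x)/t(x-1)$
are then non-increasing, and $f(x)\ge f(l+1)\,t(x-1)/t(l)$. Put
$j=\lfloor(u^*(n)-1-l)/5\rfloor$, which tends to infinity. For large $n$,
\[
\left(\frac{t(l+j)}{t(l)}\right)^5\ge\frac{t(l+5j)}{t(l)}
\ge t(u^*(n)-1)\ge\frac1n.
\]
So, for large $n$, every $x$ with $l<x\le l+j$ has
$f(x)\ge f(l+1)\,n^{-1/5}\ge n^{-1/4}$. Hence $m_n\ge j$, and
Lemma~\ref{lem_lower} gives $R_n\ge c\,u^*(n)\log n$ eventually, for some
$c>0$. On the other hand, Lemma~\ref{lem_compare} gives
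$R_n(k_n)\le k_n\log(n+1)=o(u^*(n)\log n)$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{davisson73} L.~D. Davisson, ``Universal noiseless coding,''
\emph{IEEE Trans. Inf. Theory}, vol.~19, no.~6, pp.~783--795, 1973.
\bibitem{csiszar04} I.~Csisz\'ar and P.~C. Shields, \emph{Information Theory
and Statistics: A Tutorial}. Now Publishers, 2004.
\bibitem{kieffer78} J.~C. Kieffer, ``A unified approach to weak universal
source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~6,
pp.~674--682, 1978.
\bibitem{gyorfi94} L.~Gy\"orfi, I.~P\'ali, and E.~C. van der Meulen, ``There
is no universal source code for an infinite source alphabet,'' \emph{IEEE
Trans. Inf. Theory}, vol.~40, no.~1, pp.~267--271, 1994.
\bibitem{bgg09} S.~Boucheron, A.~Garivier, and E.~Gassiat, ``Coding on
countably infinite alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~55,
no.~1, pp.~358--373, 2009.
\bibitem{bbg14} D.~Bontemps, S.~Boucheron, and E.~Gassiat, ``About adaptive
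coding on countable alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
no.~2, pp.~808--821, 2014.
\bibitem{acharya14} J.~Acharya, A.~Jafarpour, A.~Orlitsky, and A.~T. Suresh,
``Universal compression of envelope classes: Tight characterization via
Poisson sampling,'' arXiv:1405.7460, 2014.
\bibitem{han00} T.~S. Han, ``Weak variable-length source coding,''
\emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, pp.~1217--1226, 2000.
\bibitem{sp20} J.~F. Silva and P.~Piantanida, ``Universal weak
variable-length source coding on countably infinite alphabets,'' \emph{IEEE
Trans. Inf. Theory}, doi:10.1109/TIT.2019.2941895; arXiv:1708.08103.
\bibitem{lynch66} T.~J. Lynch, ``Sequence time coding for data compression,''
\emph{Proc. IEEE}, vol.~54, pp.~1490--1491, 1966.
\bibitem{davisson66} L.~D. Davisson, ``Comments on `Sequence time coding for
data compression','' \emph{Proc. IEEE}, vol.~54, p.~2010, 1966.
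\bibitem{cover73} T.~M. Cover, ``Enumerative source encoding,'' \emph{IEEE
Trans. Inf. Theory}, vol.~19, no.~1, pp.~73--77, 1973.
\bibitem{fitingof66} B.~M. Fitingof, ``Optimal coding in the case of unknown
and changing message statistics,'' \emph{Probl. Inf. Transm.}, vol.~2, no.~2,
1966.
\bibitem{cover06} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information
Theory}, 2nd~ed. Wiley, 2006.
\bibitem{elias75} P.~Elias, ``Universal codeword sets and representations of
the integers,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~194--203,
1975.
\bibitem{ho97} D.~Haussler and M.~Opper, ``Mutual information, metric entropy
and cumulative relative entropy risk,'' \emph{Ann. Statist.}, vol.~25, no.~6,
pp.~2451--2492, 1997.
\bibitem{rissanen84} J.~Rissanen, ``Universal coding, information,
prediction, and estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4,
pp.~629--636, 1984.
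\end{thebibliography}
\end{document}
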